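# Absence of a disorder driven first order transition in the two dimensional Coulomb glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two dimensional lattice Coulomb glass have indicated a first order transition at $T=0$ and disorder strength $W\approx0.23$–$0.24$. We prove that disorder drives no first order transition in this model, at that or any other $W>0$. For every filling, every temperature $T\ge0$ and every atomless site energy distribution of finite variance, the free energy per site is continuously differentiable in $W$. At $T=0$ neither the Coulomb energy nor the random field energy per site can jump. We also show that there is no Bragg peak at any wave vector. The main tool is a surface order bound, valid for the unscreened $1/R$ interaction, on the cost of exchanging two charge configurations in a random cell.

## 1. Introduction

Imry and Ma [1] argued that a random field destroys ferromagnetic order in dimensions $d\le2$. Order survives in the three dimensional random field Ising model [2]. For $d\le 2$, Aizenman and Wehr [3] proved a general rounding theorem: the density coupled to the random field cannot be discontinuous. Dario, Harel and Peled [4] later made this quantitative.

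These proofs need the interaction between a region and its exterior to be at most of surface order. For pair interactions in two dimensions, the known sufficient condition is decay faster than $R^{-3}$ [5]. The interaction in the Coulomb glass (CG) [6] decays as $R^{-1}$ and is not even summable. Imry–Ma arguments for Coulomb systems have been heuristic [7], or based on the energy of domains in the checkerboard state [8].

Numerical work has pointed the other way. Bhandari and Malik [9] reported a first order transition in the half filled 2d CG at $T=0$ and $W_c=0.2413$. Their evidence was a jump in the staggered magnetization and a three peak histogram. Sizes up to $L=96$ later gave $W_c=0.2253$ [10], and an ordered phase was also reported at $T>0$ [11]. Two questions are involved. One is whether charge order survives. The other is whether any two phases, ordered or not, coexist with different energies at some $W$. The vanishing of an order parameter would not settle the second question.

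In this paper we answer both questions in the negative, at all fillings (Theorem 1). We do so by proving the rounding theorem for the $1/R$ interaction (Theorem 2). The strategy is that of Aizenman and Wehr. Perturbing the disorder by an amount $1/\ell$ in a box of side $\ell$ is familiar from [4,12], and exchanging two copies of a system from [13]. Averaging over random cells to turn a Coulomb potential into a Yukawa potential goes back to Conlon, Lieb and Yau [14] and Graf and Schenker [15]. The new steps are a bound for a single cell in terms of the nearby electrostatic potential (Lemma 4), and a mean square bound on that potential (Lemma 1).

## 2. Model

Let $\mathbb T$ be the $L\times L$ square lattice with periodic boundary conditions, and let $N=L^2$. Fix a filling $K\in(0,1)$. Each site has an occupation $n_x\in\{0,1\}$ and a charge $S_x=n_x-K$, with $\sum_x n_x=\lfloor KN\rfloor$. The Hamiltonian is

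$$H=\sum_x\phi_xS_x+\frac12\sum_{x\ne y}\frac{S_xS_y}{R_{xy}},\qquad \phi_x=W\omega_x, \tag{1}$$

where $R_{xy}$ is the minimum image distance. The $\omega_x$ are independent, with a common law $p$ that has no atoms and has finite variance. The model of [9–11] is the case $K=1/2$ with $p$ uniform on $[-1/2,1/2]$. Its order parameter, for even $L$, is

$$M_s=\frac1N\sum_x(-1)^{x_1+x_2}S_x. \tag{2}$$

For arbitrary site energies $\phi$, we write $F(\phi)$ for the free energy and $\langle\cdot\rangle$ for the thermal average. At $T=0$ these mean the ground state energy and the uniform average over ground states. We put $\mathcal N=N+\sum_x\phi_x^2$. Constants $C,c>0$ may change from line to line. They are uniform for $(W,T,K)$ in compact subsets of $(0,\infty)\times[0,\infty)\times(0,1)$. Throughout, $L$ is large.

## 3. Analytical method

### 3.1. A screened reference model

We regard $\mathbb Z^2$ as lying in the plane $z=0$ of $\mathbb R^3$, and extend $S$ periodically. Let $Y_m(X)=e^{-m|X|}/|X|$. For $1/L\le m\le1$ define

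$$H_m=\sum_{x\in\mathbb T}\phi_xS_x+\frac12\sum_{x\in\mathbb T}\ \sum_{y\in\mathbb Z^2\setminus\{x\}}Y_m(x-y)S_xS_y, \tag{3}$$

with no constraint on the particle number. Its free energy and thermal average are $F_m$ and $\langle\cdot\rangle_m$.

Let $\hat S(k)$, $k\in(-\pi,\pi]^2$, be the unitary Fourier transform on $\mathbb T$. The interaction energies in (1) and (3) are $\frac12\sum_k\hat J|\hat S|^2$ and $\frac12\sum_k\hat Y_m|\hat S|^2$, where

$$\hat J(k)=\sum_{x\in\mathbb T\setminus\{0\}}\frac{e^{ik\cdot x}}{R_{0x}},\qquad \hat Y_m(k)=\sum_{x\in\mathbb Z^2\setminus\{0\}}Y_m(x)e^{ik\cdot x}.$$

Put $q_m=(k^2+m^2)^{1/2}$ and $d(X)=\min\{1,\operatorname{dist}(X,\mathbb Z^2)\}$. Uniformly for $0<m\le1$,

$$\hat Y_m=\frac{2\pi}{q_m}+O(1),\qquad \Big|\sum_{x\in\mathbb Z^2}Y_m(X-x)e^{ik\cdot x}\Big|\le\frac C{q_m}+\frac C{d(X)}, \tag{4}$$

$$-1\le-\partial_m\hat Y_m\le C/q_m^2. \tag{5}$$

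To obtain (4), write $Y_m(X)=\int_0^\infty(\pi s)^{-1/2}e^{-s|X|^2-m^2/4s}ds$. The range $s\ge1$ contributes $O(1)$ to the first sum and $O(1/d(X))$ to the second. For $s\le1$ and $y\in\mathbb R^2$, Poisson summation gives

$$\sum_xe^{-s|y-x|^2+ik\cdot x}=(\pi/s)e^{-k^2/4s+ik\cdot y}+O(1).$$

Integrating over $s$ yields (4). Poisson summation also gives

$$-\partial_m\hat Y_m=\sum_{n\in\mathbb Z^2}2\pi m\,(|k+2\pi n|^2+m^2)^{-3/2}-1,$$

which proves (5).

**Lemma 1.** *For every $\phi$ and $1/L\le m\le1$,*

$$\Big\langle\sum_k|\hat S(k)|^2/q_m^2\Big\rangle_m\le C\mathcal N. \tag{6}$$

*Proof.* Let $v_x$ be the potential at $x$ of all charges other than $x$ and its periodic images. The images have total coupling $O(1/L)$ to $x$. So, given the other occupations, occupying $x$ costs $\phi_x+v_x+O(1/L)$. If $|v_x|\ge|\phi_x|+C$, the conditional mean of $S_x$ therefore has sign opposite to $v_x$ and modulus at least $\frac12\min(K,1-K)$. With $\theta(v)=v|v|$, it follows that

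$$\langle S_x\theta(v_x)\rangle_m\le-c\langle v_x^2\rangle_m+C(1+\phi_x^2). \tag{7}$$

Let $\Delta_1$ be the lattice Laplacian. Its symbol is $-\lambda(k)$, where $ck^2\le\lambda\le k^2$ and $\lambda=k^2+O(k^4)$. The symmetric matrix

$$B=(m^2-\Delta_1)^{1/2}=(4\pi)^{-1/2}\int_0^\infty\big(1-e^{t(\Delta_1-m^2)}\big)t^{-3/2}dt$$

has nonpositive off-diagonal entries and row sums $m$. Put $\tilde v=2\pi B^{-1}S$. Since $\theta$ is increasing, we have the Stroock–Varopoulos type inequality

$$2\pi\sum_xS_x\theta(\tilde v_x)=\frac12\sum_{x\ne y}|B_{xy}|(\tilde v_x-\tilde v_y)\big(\theta(\tilde v_x)-\theta(\tilde v_y)\big)+m\sum_x|\tilde v_x|^3\ge0.$$

By (4), $\eta=\tilde v-v$ is obtained from $S$ by a bounded Fourier multiplier, so $\|\eta\|_2^2\le CN$. Also $|\theta(\tilde v_x)-\theta(v_x)|\le|\eta_x|(2|v_x|+|\eta_x|)$. Summing (7) and using the Cauchy–Schwarz inequality gives

$$0\le-\tfrac c2\langle\|v\|_2^2\rangle_m+C\mathcal N.$$

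Hence $\langle\|\tilde v\|_2^2\rangle_m\le C\mathcal N$. This implies (6), because $\lambda\le k^2$. ∎

**Lemma 2.** *For every $\phi$ and $1/L\le m\le1$,*

$$|F-F_m|\le C(m+L^{-1/3})\,\mathcal N. \tag{8}$$

*Proof.* By (5) and (6), $F_m$ is Lipschitz in $m$ with constant $C\mathcal N$. It therefore suffices to bound $F$ below using $m=L^{-1/3}$, and above using $m=1/L$.

*The kernel.* By (5), $\hat Y_0=\lim_{m\to0}\hat Y_m$ exists for $k\ne0$. Apply $\Delta_1$ to the minimum image kernel on the square of side $L$ centred at the origin, and to $1/|x|$ on $\mathbb Z^2$, both set to zero at the origin. The results differ by $O(L^{-2})$ on $O(L)$ boundary sites, and by $O(|x|^{-3})$ outside the square. Taking Fourier transforms and dividing by $\lambda$ gives

$$|\hat J(k)-\hat Y_0(k)|\le C/(Lk^2),\qquad k\neq0. \tag{9}$$

We claim that also

$$\hat J(k)\ge c/|k|-C,\qquad k\ne0. \tag{10}$$

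Write $k=2\pi n/L$. For $|n|$ above a large constant, (10) follows from (4) and (9). For each of the finitely many other $n$,

$$\hat J(k)/L\to c_n=\int_{[-1/2,1/2]^2}|y|^{-1}e^{2\pi in\cdot y}dy,$$

and we need $c_n>0$. The integral over the whole plane, regularized by $e^{-m|y|}$ with $m\to0$, is $1/|n|$. The planar Laplacian of $|y|^{-1}$ is $|y|^{-3}$. Its integral outside the square is $8\sqrt2$, which is also the flux of $-\nabla|y|^{-1}$ through the boundary. Apply Green's identity to the exterior of the square. The boundary terms containing a derivative of the exponential cancel between opposite sides. Each of the other two terms is at most $8\sqrt2/(4\pi^2n^2)$ in modulus. Thus $c_n\ge1/|n|-0.6/n^2>0$.

*Lower bound.* Let $m=L^{-1/3}$, and let $\epsilon$ be a small constant. For $0<|k|\le\epsilon m$, (4) and (10) give $\hat J\ge\hat Y_m$. For $|k|>\epsilon m$, (5) and (9) give $\hat J\ge\hat Y_m-Cm$. At the prescribed particle number $|\hat S(0)|^2\le1/N$, so $H\ge H_m-CmN$ there. Removing the constraint lowers the free energy, so $F\ge F_m-CmN$.

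*Upper bound.* Let $m=1/L$. By (4), (5) and (9), together with $\hat J(0)=O(L)$, we have $|\hat J-\hat Y_m|\le C/(Lq_m^2)$ and $|\hat J|\le C/q_m$ for all $k$. By Lemma 1, configurations with $\sum_k|\hat S|^2/q_m^2\le C\mathcal N$ have probability at least $1/2$. Such a configuration satisfies $|H-H_m|\le C\mathcal N/L$. Its potential in the model (1) has squared $\ell^2$ norm at most $C\mathcal N$, and its total charge is $O(\mathcal N^{1/2})$.

Correct its particle number by changing $r\le C\mathcal N^{1/2}$ occupations. This changes $H$ by at most $Cr^{1/2}\mathcal N^{1/2}+Cr^{3/2}\le C\mathcal N^{3/4}$. Each corrected configuration has at most $(N+1)^{C\sqrt{\mathcal N}}$ preimages. Hence

$$F\le F_m+C\mathcal N^{3/4}+C\mathcal N/L\le F_m+CL^{-1/2}\mathcal N.\qquad∎$$

### 3.2. Infinite volume states

A *state* with parameters $(W,T,K)$ is a $\mathbb Z^2$-invariant law of $(b,\omega,S,u)$ with the three properties below. Here $S_x\in\{-K,1-K\}$, the function $u$ is the potential in $\mathbb R^3$, and $b_x\in[0,1]$ is a passive label that will record a test pattern.

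* **(S1)** The $\omega_x$ are independent with law $p$, and independent of $b$.
* **(S2)** $u$ is even in $z$, $-\Delta u=4\pi\sum_xS_x\delta_x$, and $\mathbb E\,u(X)^2\le C/d(X)^2$.
* **(S3)** For finite $\Omega\subset\mathbb Z^2$, let $u^\Omega(X)=u(X)-\sum_{x\in\Omega}S_x/|X-x|$. Given $(b,\omega,u^\Omega)$, the charges in $\Omega$ have the Gibbs distribution at temperature $T$ for the energy
$$\sum_{x\in\Omega}\big(W\omega_x+u^\Omega(x)\big)S_x+\frac12\sum_{x\ne y\in\Omega}\frac{S_xS_y}{|x-y|}.$$
At $T=0$ we require only that they minimize this energy.

The Hartree potential at $x$ is $V_x=u^{\{x\}}(x)$.

**Lemma 3.** *Let $L\to\infty$ along a sequence on which the parameters converge to $(W,T,K)$ and a real number $h$ tends to $0$. Let $\psi$ be bounded and measurable, and let $b:\mathbb T\to[0,1]$ be nonrandom, possibly depending on $L$. Sample $S$ from $H_{1/L}$ with site energies*

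$$\phi^h_x=W\omega_x+h\,b_x\psi(\omega_x). \tag{11}$$

*Put $u(X)=\sum_{x\in\mathbb Z^2}S_xY_{1/L}(X-x)$, and translate all the periodic fields by a uniformly chosen site. Then a subsequence converges in law to a state.*

*Proof.* Parseval's identity, (4) and (6) give $\mathbb E\,u(X)^2\le C/d(X)^2$. After the singular terms $S_xY_{1/L}(X-x)$ are removed in a bounded region, $u$ solves $(\Delta-L^{-2})u=0$ there. Interior estimates make these regular parts tight for locally uniform convergence. The other fields are clearly tight. Every limit is translation invariant and satisfies (S1) and (S2).

In finite volume, condition on the translation, the disorder, and the charges outside $\Omega$ and its images. The potential of those charges differs from $u^\Omega$ by $o(1)$, locally uniformly. The couplings inside $\Omega$ tend to $1/|x-y|$, and the term containing $h$ tends uniformly to zero. If $T>0$, the conditional Gibbs weights are continuous in these data, so (S3) passes to the limit. If the temperature $T'$ along the sequence tends to zero, an energy excess $\epsilon$ has conditional probability at most $2^{|\Omega|}e^{-\epsilon/T'}$. This again gives (S3). ∎

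### 3.3. The cost of an exchange

For an integer $\ell\ge1$ put

$$X_0=(0,0,\ell),\qquad r=|X-X_0|,\qquad w(X)=e^{-r/\ell},\qquad w_x=w(x).$$

Take an isotropic stationary Poisson process of planes in $\mathbb R^3$ [16], such that a segment of length $a$ meets $2a/\ell$ planes on average. Let $\Omega$ be the set of sites that no plane separates from $X_0$. Almost every plane that meets a triangle meets exactly two of its sides. Therefore

$$P(x\in\Omega)=w_x^2,\qquad P(x,y\in\Omega)=w_xw_y\,e^{-|x-y|/\ell}. \tag{12}$$

In particular $\Omega$ is almost surely finite.

**Lemma 4.** *Suppose that $|D_x|\le1$, $-\Delta v=4\pi\sum_xD_x\delta_x$ and $\int w^2v^2<\infty$. Let $U_x$ be the value at $x$ of $v-D_x/|X-x|$. Then, with an absolute constant $C$,*

$$\mathcal C:=\mathbb E_\Omega\Big[\sum_{x\ne y\in\Omega}\frac{D_xD_y}{|x-y|}-\sum_{x\in\Omega}D_xU_x\Big]\le C\ell+C\int_{\mathbb R^3}(\ell^{-2}+r^{-2})\,w^2v^2. \tag{13}$$

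*Proof.* The function $v-D_x/|X-x|$ is harmonic in the unit ball around $x$. On the ball of radius $1/4$ it is bounded by $C(1+\|v\|_{L^2(B(x,1/2))})$. This makes all sums below absolutely convergent, and justifies dominated convergence. By (12),

$$\mathcal C=\sum_{x\ne y}w_xw_yY_{1/\ell}(x-y)D_xD_y-\sum_xw_x^2D_xU_x.$$

Convolve the charges and $v$ with a smooth radial probability density supported in a ball of radius $a<1/4$. Call the results $\rho$ and $v_a$. Then $-\Delta v_a=4\pi\rho$, and both $wv_a$ and $w\nabla v_a$ are in $L^2$. Define

$$\Phi=Y_{1/\ell}*(w\rho),\qquad I_1=\int w\rho\,\Phi,\qquad I_2=\int w^2\rho\,v_a.$$

We have $4\pi I_1=\int(|\nabla\Phi|^2+\ell^{-2}\Phi^2)$. We also have

$$4\pi w\rho=\operatorname{div}\mathbf E-v_a\Delta w,\qquad \mathbf E=v_a\nabla w-w\nabla v_a.$$

Multiply the last equation for $4\pi w\rho$ by $\Phi$, integrate by parts, and use the Cauchy–Schwarz inequality. This gives

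$$4\pi I_1\le\int\big(|\mathbf E|^2+\ell^2v_a^2(\Delta w)^2\big).$$

On the other hand, $4\pi I_2=\int(w^2|\nabla v_a|^2+2wv_a\nabla w\cdot\nabla v_a)$. The terms $w^2|\nabla v_a|^2$, which are of volume order, cancel in the difference. The cross terms add up to $-\nabla(w^2)\cdot\nabla(v_a^2)$. One more integration by parts yields

$$4\pi(I_1-I_2)\le\int v_a^2\big[|\nabla w|^2+\Delta(w^2)+\ell^2(\Delta w)^2\big]=\int w^2v_a^2\Big[\frac6{\ell^2}-\frac8{\ell r}+\frac4{r^2}\Big]. \tag{14}$$

Now let $a\to0$. The terms of $I_1-I_2$ that involve two different charges, or the regular part of $v$, converge to $\mathcal C$. After symmetrization, the self interaction of the smeared charge at $x$ is $D_x^2$ times an average of

$$-\frac{w(X)w(X')\big(1-e^{-|X-X'|/\ell}\big)+\frac12\big(w(X)-w(X')\big)^2}{|X-X'|}$$

over $X,X'\in B(x,a)$. This expression is $O(w_x^2)$ and tends to $-w_x^2/\ell$. Hence

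$$I_1-I_2\to\mathcal C-\ell^{-1}\sum_xw_x^2D_x^2,$$

and the last term is $O(\ell)$. Finally $wv_a\to wv$ in $L^2$, and $v_a=v$ near $X_0$. So (14) gives (13). ∎

## 4. Results and discussion

Both theorems concern the original model (1). Fix $T\ge0$, $K\in(0,1)$ and a compact interval $\mathcal W\subset(0,\infty)$. Limits are taken as $L\to\infty$, in probability over the disorder. At $T=0$, thermal averages in these statements may be replaced by maxima over ground states.

**Theorem 1.**

*(i) $F/N$ converges, uniformly on $\mathcal W$, to a nonrandom function $f(W,T,K)$. This function is differentiable in $W$ for all $W>0$. Both $f$ and $\partial_Wf$ are continuous in $(W,T,K)$.*

*(ii) At $T=0$, uniformly over $W\in\mathcal W$ and over all ground states,*

$$\frac1N\sum_x\phi_xS_x\to W\partial_Wf,\qquad\frac1{2N}\sum_{x\ne y}\frac{S_xS_y}{R_{xy}}\to f-W\partial_Wf. \tag{15}$$

*(iii) With $k$ ranging over all wave vectors of the torus,*

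$$\sup_{W\in\mathcal W}\Big\langle\max_k\Big|\frac1N\sum_xS_xe^{ik\cdot x}\Big|\Big\rangle\to0.$$

*In particular $M_s\to0$ for every $W>0$.*

Theorem 1 follows from a more general statement. Write $\bar b=N^{-1}\sum_xb_x$.

**Theorem 2.** *There is a function $g=g_{W,T,K}:\mathbb R\to[-K,1-K]$ with the following properties for every $\psi\in L^1(p)$. The number $\gamma_\psi=\int\psi g\,dp$ is continuous in $(W,T,K)$. If $\mathcal B_L$ is a nonrandom family of functions $b:\mathbb T\to[-1,1]$ with $\ln|\mathcal B_L|=o(N)$, then*

$$\sup_{W\in\mathcal W}\Big\langle\max_{b\in\mathcal B_L}\Big|\frac1N\sum_xb_x\psi(\omega_x)S_x-\bar b\,\gamma_\psi\Big|\Big\rangle\to0. \tag{16}$$

### 4.1. All states respond to the disorder in the same way

**Proposition 5.** *For each $(W,T,K)$ there is a function $g$ such that $\mathbb E[b_0S_0\mid\omega_0]=\mathbb E[b_0]\,g(\omega_0)$ in every state.*

*Proof.* Let $\mathbf P$ and $\mathbf P'$ be two states in which $b$ has the same law. Let $G(s)=\mathbb E[b_0S_0\mid\omega_0=s]$ under $\mathbf P$, and define $G'$ likewise under $\mathbf P'$. We show that $G=G'$ almost everywhere. This suffices: Lemma 3 provides a state with $b\equiv1$, which defines $g$, and we may take $\mathbf P'$ to be that state with an independent label attached.

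Fix bounded Borel sets $I,J$ of positive $p$-measure. Let $p_I,p_J$ be the conditional laws on them, with means $s_I,s_J$. Put

$$\alpha(s)=\frac{1_I(s)(s_J-s)}{p(I)},\qquad\alpha'(s)=\frac{1_J(s)(s-s_I)}{p(J)}.$$

*Step 1: invariant quantities.* Let $\mathcal I$ be the translation invariant $\sigma$-field. Under $\mathbf P$ define

$$A=\mathbb E[b_0\alpha(\omega_0)S_0\mid\mathcal I],\qquad\bar u=\mathbb E\Big[\int_{[0,1)^2}u(y,1)\,dy\;\Big|\;\mathcal I\Big].$$

Define $A'$, using $\alpha'$, and $\bar u'$ under $\mathbf P'$.

Let $\Lambda=\{0,\dots,\ell-1\}^2$. The mean ergodic theorem holds for any probability weights that are asymptotically shift invariant in $\ell^1$. Hence, in $L^2(\mathbf P)$ as $\ell\to\infty$,

$$\ell^{-2}\sum_{x\in\Lambda}w_x^2\,b_x\alpha(\omega_x)S_x\to c_0A,\qquad c_0=\int_{[0,1]^2}e^{-2\sqrt{1+y^2}}dy>0. \tag{17}$$

By (S2), $u$ is a bounded $L^2(\mathbf P)$-valued harmonic function on $z\ge1$. It is therefore the Poisson integral of its values on $z=1$. The same ergodic theorem, with the Poisson kernel as weight, gives $\mathbb E(u(y,z)-\bar u)^2\to0$ as $|z|\to\infty$, uniformly in $y$. Consequently

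$$e_\ell:=\ell^{-1}\int(\ell^{-2}+r^{-2})\,w^2(u-\bar u)^2\to0\quad\text{in }L^1(\mathbf P). \tag{18}$$

Indeed, the weight in (18) has total mass independent of $\ell$, and by (S2) a fixed slab $|z|\le z_0$ contributes $O(z_0/\ell)$ to the expectation. The analogues of (17) and (18) hold under $\mathbf P'$.

An invariant function of $(b,\omega)$ is almost surely a function of $b$ alone. To see this, approximate it by a function of $b$ and finitely many $\omega_x$, and compare with a distant translate, which is conditionally independent given $b$. So the conditional law of $(A,\bar u)$ given $(b,\omega)$ depends only on $b$. The same is true of $(A',\bar u')$.

*Step 2: a coupling.* Fix $M>0$ and put $t=M/\ell$, with $\ell>M$. Sample $b$, and then choose the pairs $(\omega_x,\omega'_x)$ independently. For $x\in\Lambda$, with probability $tb_x$, draw $\omega_x$ from $p_I$ and independently $\omega_x'$ from $p_J$. In all other cases draw $\omega_x=\omega_x'$ from $p$. Finally draw $(S,u)$ from $\mathbf P(\cdot\mid b,\omega)$, and independently $(S',u')$ from $\mathbf P'(\cdot\mid b,\omega')$. Call the joint law $\mathbf Q_\ell$.

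The law of the first copy has density

$$\prod_{x\in\Lambda}\Big[1+tb_x\Big(\frac{1_I(\omega_x)}{p(I)}-1\Big)\Big]$$

with respect to $\mathbf P$. The second moment of this density is at most

$$\big(1+t^2/p(I)\big)^{\ell^2}\le e^{M^2/p(I)}. \tag{19}$$

This is where two dimensions are essential. By (19) and the Cauchy–Schwarz inequality, (17) and (18) remain true in $\mathbf Q_\ell$-probability. The same holds for the second copy. By Step 1, the law of $(A,\bar u,A',\bar u')$ under $\mathbf Q_\ell$ depends on neither $\ell$ nor $M$. The pairs $(A,\bar u)$ and $(A',\bar u')$ keep their original laws.

*Step 3: the gain.* Given the first copy, the variables $\omega_x'-\omega_x$, $x\in\Lambda$, are independent. By Bayes' rule they have mean $tb_x\alpha(\omega_x)(1+O(t))$ and variance $O(t)$. Given the second copy, the same is true with $\alpha'(\omega_x')$ in place of $\alpha(\omega_x)$. Put $D=S'-S$. Chebyshev's inequality and (17), applied to $S$ and $S'$ separately, give

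$$\ell^{-1}\sum_xw_x^2(\omega_x'-\omega_x)D_x=Mc_0(A'-A)+o(1) \tag{20}$$

in $\mathbf Q_\ell$-probability.

*Step 4: the cost.* Exchange the charges of the two copies on a finite set $\Omega$. Their total energy changes by

$$\delta_\Omega=-W\sum_{x\in\Omega}(\omega_x'-\omega_x)D_x+\sum_{x\ne y\in\Omega}\frac{D_xD_y}{|x-y|}-\sum_{x\in\Omega}D_x(V_x'-V_x).$$

At $T=0$, (S3) gives $\delta_\Omega\ge0$. At $T>0$ the exchange is a bijection of pairs of configurations in $\Omega$, so (S3) gives $\mathbb E_{\mathbf Q_\ell}e^{-\delta_\Omega/T}=1$.

Now average over the independent random cell of Section 3.3. For $T>0$, Jensen's and Markov's inequalities give

$$\mathbf Q_\ell(\mathbb E_\Omega\delta_\Omega<-\ell)\le e^{-\ell/T}.$$

So in both cases $\mathbb E_\Omega\delta_\Omega\ge-\ell$ with probability tending to one. Apply Lemma 4 with $v=u'-u$, whose integrability hypothesis holds almost surely by (S2). With probability tending to one,

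$$\frac W\ell\sum_xw_x^2(\omega_x'-\omega_x)D_x\le C\big[1+(\bar u'-\bar u)^2+e_\ell+e_\ell'\big]. \tag{21}$$

The constant does not depend on $M$.

*Step 5: conclusion.* By (18), (20) and (21), the inequality

$$WMc_0(A'-A)\le C\big[2+(\bar u'-\bar u)^2\big]$$

holds with probability tending to one. Its probability does not depend on $\ell$, so it holds almost surely. Letting $M\to\infty$ gives $A'\le A$. Taking expectations,

$$\iint(s'-s)\big(G'(s')-G(s)\big)\,p_I(ds)\,p_J(ds')\le0.$$

Since $I$ and $J$ are arbitrary,

$$(s'-s)\big(G'(s')-G(s)\big)\le0\qquad\text{for }p\otimes p\text{-almost every }(s,s'). \tag{22}$$

Suppose that $E=\{G'>a>G\}$ has positive measure for some rational $a$. As $p$ has no atoms, the pairs in $E\times E$ with $s'>s$ have measure $p(E)^2/2>0$, and they violate (22). Thus $G'\le G$ almost everywhere. The pairs with $s'<s$ give $G'\ge G$ in the same way. ∎

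### 4.2. Proof of Theorem 2

By approximation in $L^1(p)$ we may assume that $\psi$ is bounded. Writing $b=2\cdot\frac{1+b}2-1$, we may assume that $0\le b\le1$. Lemma 3 and Proposition 5 show that, along every sequence as in Lemma 3,

$$\frac1N\sum_xb_x\,\mathbb E\big[\psi(\omega_x)\langle S_x\rangle_{1/L}\big]-\bar b\,\gamma_\psi\to0. \tag{23}$$

Discontinuities of $\psi$ do no harm here, because the law of $\omega_0$ is fixed and continuous functions are dense in $L^1(p)$.

To prove continuity, take a convergent sequence of parameters. For its $j$th member choose $L\ge j$ so large that the average in (23), with $b\equiv1$ and $h=0$, is within $1/j$ of that member's $\gamma_\psi$. Applying (23) to the resulting sequence shows that $\gamma_\psi$ is continuous.

The average in (23) equals $N^{-1}\partial_h\mathbb EF_{1/L}(\phi^h)$ for almost every $h$. Since (23) holds along every sequence, it is uniform in $b$ and $W\in\mathcal W$ as $L\to\infty$ and $h\to0$. Integrate in $h$, and use Lemma 2 with $\mathbb E\mathcal N\le CN$. For each $\epsilon>0$ we obtain a fixed $h>0$ such that, for large $L$, all $b$ and all $W\in\mathcal W$,

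$$\mathbb E\big[F(\phi^{\pm h})-F(\phi^0)\big]\ge\pm hN\bar b\,\gamma_\psi-\tfrac12\epsilon hN. \tag{24}$$

We next remove the expectation, using $|F(\phi)-F(\phi')|\le\sum_x|\phi_x-\phi_x'|$. Truncate $\omega_x$ at level $R$ in the term $W\omega_x$, and round $W$ to a grid of spacing $1/R$. The change in $F/N$ is bounded by a variable that does not depend on $b$ or $W$, and whose mean tends to zero as $R\to\infty$, uniformly in $L$. The truncated free energy has bounded differences in the independent variables $\omega_x$. By McDiarmid's inequality [17], it deviates from its mean by a fixed multiple of $N$ with probability at most $2e^{-cN}$. A union bound over the grid and $\mathcal B_L$ now shows that, with probability tending to one,

$$F(\phi^{\pm h})-F(\phi^0)\ge\pm hN\bar b\,\gamma_\psi-\epsilon hN\qquad\text{for all }W\in\mathcal W,\ b\in\mathcal B_L. \tag{25}$$

Let $\xi_b$ be the quantity inside the absolute value in (16). At $T=0$, use any ground state for $\phi^0$ as a trial state for $\phi^{\pm h}$. Then (25) gives $|\xi_b|\le\epsilon$. At $T>0$, (25) says that

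$$\langle e^{\mp hN\xi_b/T}\rangle\le e^{\epsilon hN/T}.$$

So the thermal probability that $\max_b|\xi_b|>2\epsilon$ is at most $2|\mathcal B_L|e^{-\epsilon hN/T}$, which tends to zero. Since $\xi_b$ is bounded, (16) follows. ∎

### 4.3. Proof of Theorem 1

For fixed $m>0$, cutting the torus into independent blocks of side $R$ changes $H_m/N$ by at most $C_m/R+o(1)$. Hence $\mathbb EF_m/N$ converges. Its limit is continuous, since $\mathbb EF_m/N$ is locally Lipschitz in $(W,T,K)$ uniformly in $L$. By Lemma 2, these limits converge locally uniformly as $m\to0$ to a continuous function $f$, and $\mathbb EF/N\to f$. The concentration argument above gives $F/N\to f$ uniformly on $\mathcal W$.

For almost every $W$ we have $\partial_W\mathbb EF=\mathbb E\sum_x\omega_x\langle S_x\rangle$. Apply Theorem 2 with $b\equiv1$ and $\psi(s)=s$. The averages involved are dominated by $N^{-1}\sum_x|\omega_x|$, so their expectations converge too. Therefore

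$$f(W_2,T,K)-f(W_1,T,K)=\int_{W_1}^{W_2}\gamma_\psi\,dW.$$

The integrand is continuous in $(W,T,K)$, which proves (i). The same application gives the first limit in (15). Subtracting it from $F/N\to f$ gives the second.

For (iii), take $\psi\equiv1$. The choice $b\equiv1$ and the constraint on the particle number show that $\gamma_\psi=0$. Now let $\mathcal B_L$ consist of the at most $2N$ functions $\cos(k\cdot x)$ and $\sin(k\cdot x)$. ∎

### 4.4. Comparison with the simulations

Follow the ground state of one sample as $W$ increases through $\mathcal W$. It changes in discrete steps, and a first order transition would require a change of order $N$ at a single limiting value of $W$. By Theorem 1, the largest jump in the Coulomb energy or the random field energy is $o(N)$, and the largest jump in $M_s$ is $o(1)$. At $T=0$ each of the three histograms, taken per site, collapses to a single peak.

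The three peaks seen in [9,10] therefore cannot persist as $L\to\infty$ near any positive $W_c$. The apparent thresholds listed in [10] are $0.35$, $0.30$, $0.275$ and $0.265$ for $L=16$, $32$, $48$ and $64$. They cannot converge to a positive value at which $M_s$ jumps. The ordered phase reported at $T>0$ in [11] is likewise a finite size effect. Theorem 2 also excludes a macroscopic overlap with any charge pattern chosen independently of the disorder, including stripes and aperiodic patterns.

The proof has limits. It gives no rate of convergence, and so no estimate of the size at which these effects disappear. It does not establish differentiability of $f$ in $T$ or $K$, or uniqueness of the Gibbs state, and it does not exclude continuous transitions.

## 5. Conclusions

We have proved that the free energy of the two dimensional lattice Coulomb glass is continuously differentiable in the disorder strength for all $W>0$, at every filling and temperature. The result covers the unscreened minimum image interaction, fixed particle number and box distribution used in simulations. At zero temperature the Coulomb and random field energies per site are continuous functions of disorder and filling. No Bragg peak survives at any $W>0$. The reported first order transition at positive $W_c$ is thus absent in the thermodynamic limit, and no other first order transition driven by $W$ takes its place.
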